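# Exact smooth branching laws for discrete series of hyperboloids and their higher-rank analogues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ørsted and Speh gave sufficient conditions for the existence of symmetry breaking operators between discrete series of real hyperboloids. We prove a necessary and sufficient condition in the smooth category and extend it to every rank n. The multiplicity is one exactly when the two parameters satisfy an alternating sign rule. The result holds in every signature if the target has regular infinitesimal character, and for all parameters in the stable range. It rests on two irreducibility theorems for full theta lifts over ℝ.

## 1. Results

### 1.1 The representations

Unless a Hilbert space is specified, representations are smooth Fréchet representations of moderate growth. Homomorphisms are continuous, tensor products are completed, and coinvariants are Hausdorff. We abbreviate Casselman–Wallach to CW, and put ℕ = {0,1,2,…}.

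Fix n ≥ 1. Let W be a real symplectic space of dimension 2n, and let H = Mp(W). Let $V=\mathbb R^{p,q}$, m = p+q and G = O(V). Let $\omega_V$ be the Weil representation of G×H on $\mathcal S(V^n)$, with G acting linearly. We normalize it so that the weights of the maximal compact subgroup $K_H$ are positive when V is positive definite. For CW representations X of H and Y of G, the full theta lifts are

$$\Theta_V(X)=(\omega_V\otimes X^\vee)_H,\qquad \Theta_W(Y)=(\omega_V\otimes Y^\vee)_G .$$

A *parameter for V* is a vector

$$\lambda\in(\mathbb Z+m/2)^n,\qquad |\lambda_1|>\dots>|\lambda_n|>0 .$$

Let $D_\lambda$ be the discrete series representation of H with Harish-Chandra parameter λ, and put

$$\Pi^V_\lambda=\Pi^{p,q}_\lambda=\Theta_V(D_\lambda).$$

Assume m ≥ 2n+2. By Theorem 2(a) below, $\Pi^V_\lambda$ is irreducible or zero, so it is the usual small theta lift. We consider two conditions on (V,λ):

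- **(R)** $|\lambda_n|\ge m/2-n$ and $\Pi^V_\lambda\ne0$.
- **(S)** min(p,q) ≥ 2n.

The inequality in (R) says that the infinitesimal character $(\lambda,\frac m2-n-1,\frac m2-n-2,\dots)$ is regular. Condition (S) is the stable range.

These are familiar representations.

- For n = 1, the nonzero $\Pi^{p,q}_\lambda$ with λ > 0 are the discrete series of O(p,q)/O(p−1,q). Those with λ < 0 are the discrete series of O(p,q)/O(p,q−1) [Ho79].
- Suppose λ has $n_+$ positive and $n_-$ negative entries, with $2n_+\le p$, $2n_-\le q$ and $|\lambda_n|\ge m/2-n$. Then $\Pi^{p,q}_\lambda$ is the nonzero cohomological representation $A_{\mathfrak q}$ with Levi subgroup $SO(2)^n\times O(p-2n_+,q-2n_-)$ [Li90]. Up to characters of G, these include the discrete series with regular infinitesimal character of the rank n symmetric space
$$O(p,q)/\big(O(n_+,n_-)\times O(p-n_+,q-n_-)\big);$$
see [V]. They are non-tempered if $p>2n_+$, $q>2n_-$ and m ≥ 2n+3.

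### 1.2 Previous results

For n = 1 and p,q ≥ 4, Ørsted and Speh [ØS] constructed symmetry breaking operators by period integrals. In our notation, their cases are λ > ν > 0 and ν = λ−½ < λ < 0, for parameters in the Flensted-Jensen range. They conjectured that a given $\Pi_\nu^{p-1,q}$ is a smooth quotient of at most one of $\Pi^{p,q}_{\pm\lambda}$.

Still for n = 1, Kobayashi [K93] found the whole branching law in the discretely decomposable case. In [K21] he found the discrete spectrum of the unitary restriction to every O(V′)×O(V″). Kobayashi and Speh [KS20] deduced the conjecture for *unitary* multiplicities. These are only lower bounds for the smooth multiplicities, and §7 gives an example where the two differ. Operators between spherical degenerate principal series were classified in [KS15, KL].

In higher rank, [KS25] gives a nonvanishing theorem for period integrals. Kobayashi [K26] proves that orthogonal multiplicities are constant on regions bounded by "fences". The tempered case is the Gross–Prasad conjecture, proved in [CL]. The non-tempered results of [CCW] concern p-adic groups.

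### 1.3 New results

Let λ and ν be parameters for spaces whose dimensions differ by one. Say that **(λ,ν) alternates** if the 2n numbers

$$\lambda_1,\dots,\lambda_n,\ -\nu_1,\dots,-\nu_n,$$

arranged by decreasing absolute value, have signs +,−,+,−,…,+,−.

**Theorem 1.** Let p ≥ 1 and p+q ≥ 2n+3. Let λ be any parameter for $\mathbb R^{p,q}$, and suppose $(\mathbb R^{p-1,q},\nu)$ satisfies (R) or (S). Then

$$\dim\operatorname{Hom}_{O(p-1,q)}\big(\Pi^{p,q}_\lambda,\Pi^{p-1,q}_\nu\big)=\begin{cases}1&\text{if }(\lambda,\nu)\text{ alternates},\\0&\text{otherwise.}\end{cases}$$

Since $\Pi^{p,q}_\lambda=\Pi^{q,p}_{-\lambda}$, the law for O(p,q−1) is obtained by reversing all signs.

For positive parameters the rule is Weyl's interlacing $\lambda_1>\nu_1>\dots>\lambda_n>\nu_n$. In general, each ordering of the absolute values admits exactly one choice of signs. For example, $|\nu_1|>|\nu_2|>|\lambda_1|>|\lambda_2|$ requires the signs (+,−) for λ and (−,+) for ν.

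The main work is in the next theorem.

**Theorem 2.** Let m ≥ 2n+2, and let λ be a parameter for V.

(a) In every signature, $\Theta_V(D_\lambda)$ is zero, or irreducible and unitarizable.

(b) If (V,λ) satisfies (R) or (S), then $\Pi^V_\lambda\neq0$ and $\Theta_W(\Pi^V_\lambda)\cong D_\lambda$.

In the stable range, (a) is due to Loke and Ma [LM]. Chen, Chen and Zou [CCZ, §1] note that over ℝ such irreducibility is not known in general even in almost equal rank, which includes m = 2n+2. The p-adic analogue is Muić's conjecture; see [Ha].

Theorem 2 also handles subgroups of any codimension.

**Theorem 3.** Let V = V′⊕V″ with dim V′ ≥ 2n+2, and suppose (V′,ν) satisfies (R) or (S). For every parameter λ for V there is an O(V″)-equivariant isomorphism

$$\operatorname{Hom}_{O(V')}(\Pi^V_\lambda,\Pi^{V'}_\nu)\cong\operatorname{Hom}_H(D_\nu\otimes\omega_{V''},D_\lambda).$$

If also dim V″ ≥ 2n+2 and (V″,ξ) satisfies (R) or (S), then

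$$\operatorname{Hom}_{O(V')\times O(V'')}(\Pi^V_\lambda,\Pi^{V'}_\nu\boxtimes\Pi^{V''}_\xi)\cong\operatorname{Hom}_H(D_\nu\otimes D_\xi,D_\lambda).$$

**Corollary 4.** Let n = 1.

(a) Let p,q ≥ 4. For all parameters, $\operatorname{Hom}_{SO_0(p-1,q)}(\Pi^{p,q}_\lambda,\Pi^{p-1,q}_\nu)$ has dimension one if λ > ν > 0 or 0 > λ > ν. Otherwise it is zero. In particular, the Ørsted–Speh conjecture for Arthur packets holds in the smooth category, where it was stated.

(b) The spaces in the second isomorphism of Theorem 3 have dimension at most one. They are nonzero exactly when one of ν, ξ, −λ has sign opposite to the other two, and its absolute value exceeds the sum of their absolute values by a positive odd integer.

Under these hypotheses, (b) is the converse of [K21, Corollary 1.3].

Theorem 1 for n ≥ 2 uses the tempered Fourier–Jacobi theorem of the preprint [CCZ], stated in §6. Theorems 2 and 3, Corollary 4, and Theorem 1 for n = 1 do not use it. We treat only source and target with the same n.

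## 2. Standard facts

Write ω = ω_V. Let $\mathcal P\subset\omega$ be the span of the Hermite functions, identified with the polynomials in the Fock model. Subscripts K denote Harish-Chandra modules. Homomorphisms Y → X into a CW representation are the same as invariant continuous pairings on $Y\times X^\vee$.

**(F1)** [Ho89] Let X be an irreducible CW representation of H. Then $\Theta_V(X)$ is CW, and if nonzero it has a unique maximal proper submodule. The quotient of ω by the common kernel of all H-maps ω → X is $\Theta_V(X)\otimes X$, and $\mathcal P$ maps onto its Harish-Chandra module. The same holds with G and H interchanged.

**(F2)** ([Ho89, §§3–4]; see also [AB, GW].) The least degree in which a $K_H$-type μ of $\mathcal P$ occurs is

$$d(\mu)=\sum_i\Big|\mu_i-\frac{p-q}2\Big|.$$

For irreducible Y, every $K_H$-type of minimal degree in $\Theta_W(Y)$ occurs in the irreducible quotient of $\Theta_W(Y)$.

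**(F3)** [KV] Write $\mathfrak h_{\mathbb C}=\mathfrak k\oplus\mathfrak p$, and use the positive system defined by λ. Let $\mathfrak p_-$ be the sum of the negative noncompact root spaces. Let Ind denote algebraic induction to $(K_H)_{\mathbb C}$ from its negative Borel subgroup. Put $\mu=\lambda+\rho_{nc}-\rho_c$. Blattner's formula says

$$D_\lambda|_{K_H}=\sum_i(-1)^iR^i\operatorname{Ind}\big(S(\mathfrak p/\mathfrak p_-)\otimes\mathbb C_\mu\big).$$

The type μ occurs, and every highest weight that occurs is μ plus a sum of positive noncompact roots. If λ and λ′ lie in the same open Weyl chamber and differ by an integral vector, the translation functor takes $D_{\lambda'}$ to $D_\lambda$.

## 3. Proof of Theorem 2(a)

We show that every continuous map $\omega\to D_\lambda$ is detected by the Hilbert space $L^2(V^n)$. The tool is dilation in the Fock model.

Let $z_{ai}$ (1 ≤ a ≤ m, 1 ≤ i ≤ n) be the Fock variables. Put

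$$N_i=\sum_a z_{ai}\frac{\partial}{\partial z_{ai}},\qquad Q_i=\frac12\sum_a z_{ai}^2,\qquad \Delta_i=\frac12\sum_a\frac{\partial^2}{\partial z_{ai}^2}.$$

For 0 < r < 1, let $R_r=r^{(N_1+\dots+N_n)/2}$. This operator commutes with $K_H$ and maps $L^2(V^n)$ continuously into $\mathcal S(V^n)$. For every Schwartz function φ, $R_r\phi\to\phi$ in $\mathcal S(V^n)$ as r → 1.

**Lemma 5.** Let m ≥ 2n+2. Let ℓ be a tempered distribution on $V^n$ such that $h\mapsto\ell(\omega(h)\phi)$ lies in $L^2(H)$ for all $\phi\in\mathcal P$. Then, for $\phi\in\mathcal P$, the functions

$$f_r(h)=\ell(R_r\,\omega(h)\phi)$$

lie in $L^2(H)$. As r → 1 they converge weakly to $f(h)=\ell(\omega(h)\phi)$.

*Proof.* Pointwise convergence is clear. So it suffices to bound $\|f_r\|_2$, uniformly as r → 1.

Use the Cartan decomposition $h=k_1a(x)k_2$. Here a(x) has eigenvalues $e^{\pm t_i}$ on W, and $x_i=\tanh t_i\in[0,1)$. The radial density of Haar measure is

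$$\prod_i\sinh 2t_i\prod_{i<j}|\sinh^2t_i-\sinh^2t_j| .$$

Hence, after normalization,

$$dh=J(x)\prod_i(1-x_i^2)^{-n-1}\,dk_1\,dx\,dk_2,\qquad J(x)=\prod_i x_i\prod_{i<j}|x_i^2-x_j^2| .$$

The function J is homogeneous of degree n².

We have $\omega(a(x))=\exp\sum_i t_i(Q_i-\Delta_i)$. On polynomials, the usual SL₂ factorization gives

$$\omega(a(x))=e^{x\cdot Q}\prod_i(1-x_i^2)^{N_i/2+m/4}\,e^{-x\cdot\Delta}.$$

Put $u_i=(1-x_i^2)/(1-r^2x_i^2)$, which lies in (0,1]. Since $R_re^{x\cdot Q}=e^{rx\cdot Q}R_r$, we obtain

$$R_r\,\omega(a(x))=\Big(\prod_i u_i^{m/4}\Big)\,\omega(a(rx))\,M_{r,x},\qquad M_{r,x}=e^{rx\cdot\Delta}\prod_i(ru_i)^{N_i/2}\,e^{-x\cdot\Delta}.\tag{1}$$

Suppose φ has degree at most d. The finite-dimensional space $\mathcal P_{\le d}$ is stable under $K_H$ and $M_{r,x}$. The norm of $M_{r,x}$ on it is bounded independently of r and x.

Let F(h) be the norm of the functional $\ell\circ\omega(h)$ on $\mathcal P_{\le d}$. Then F is right $K_H$-invariant, and $F\in L^2(H)$ by hypothesis. By (1),

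$$|f_r(k_1a(x)k_2)|^2\le C\prod_i u_i^{m/2}\;F(k_1a(rx))^2 .$$

Because m/2 ≥ n+1 and $u_i\le1$,

$$u_i^{m/2}(1-x_i^2)^{-n-1}\le(1-r^2x_i^2)^{-n-1}.$$

Integrating and substituting y = rx gives $\|f_r\|_2^2\le C\,r^{-n^2-n}\|F\|_2^2$. ∎

Let P be the orthogonal projection of $L^2(V^n)$ onto its $D_\lambda$-isotypic part. It commutes with G×H. We claim that

$$\mathcal P\cap\ker P=\mathcal P\cap\bigcap_{T\in\operatorname{Hom}_H(\omega,D_\lambda)}\ker T.\tag{2}$$

Bounded H-maps from $L^2(V^n)$ to the Hilbert completion of $D_\lambda$ restrict to continuous maps $\omega\to D_\lambda$. Their common kernel is ker P. This proves the inclusion ⊇.

Conversely, let $\phi\in\mathcal P\cap\ker P$, let $T:\omega\to D_\lambda$ be an H-map, and let $v\in D_\lambda$. Lemma 5 applies to $\ell=\langle T(\cdot),v\rangle$, and

$$f(h)=\langle D_\lambda(h)T\phi,v\rangle .$$

The functional $\ell\circ R_r$ is bounded on $L^2(V^n)$. So $f_r(h)=\langle\omega(h)\phi,\eta_r\rangle$ for some $\eta_r\in L^2(V^n)$.

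Consider the operator $\phi'\mapsto\langle\omega(\cdot)\phi',\eta_r\rangle$, defined on those $\phi'\in\ker P$ whose image lies in $L^2(H)$. It is closed, and it intertwines ω with right translation. By polar decomposition, the closure of its range is equivalent to a subrepresentation of ker P. This closure is therefore orthogonal to the $D_\lambda$-isotypic part of $L^2(H)$, which contains f.

Thus $\langle f_r,f\rangle=0$ for every r. Lemma 5 gives f = 0. Since v was arbitrary, Tφ = 0, and (2) follows.

By (2) and (F1),

$$\Theta_V(D_\lambda)_K\otimes(D_\lambda)_K\cong P(\mathcal P),$$

and the right side has an invariant inner product. Hence $\Theta_V(D_\lambda)$ is unitarizable. It has finite length, so it is semisimple. By (F1) it is zero or irreducible. ∎

## 4. Proof of Theorem 2(b) under (S)

We use the Fourier–Jacobi functor attached to an isotropic subspace of dimension 2n. Its value on ω is a known computation [Li89, GZ], which we include.

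Write $V=L\oplus V_0\oplus L^*$ with L isotropic of dimension 2n, and put $\omega_0=\omega_{V_0}$. Let U be the unipotent radical of the stabilizer of L. In the mixed model, ω consists of Schwartz functions on Hom(L,W) with values in $\omega_0$. For h ∈ H, g ∈ SL(L) and u ∈ U,

$$(h\phi)(y)=\omega_0(h)\phi(h^{-1}y),\qquad (g\phi)(y)=\phi(yg),\qquad (u\phi)(y)=\varrho_y(u)\phi(y).$$

The central subgroup $\wedge^2L\subset U$ acts in $\varrho_y$ by the character attached to $b(y)=y^*\langle\,,\rangle_W$. When y is invertible, $\varrho_y$ is the Schrödinger representation of a Heisenberg quotient of U.

Fix an invertible $y_0$, and map H to SL(L) by $j(h)=y_0^{-1}hy_0$. Then $\omega_0$ and $\varrho_{y_0}$ combine to a representation of H⋉U. For a representation Y of G, put

$$\mathcal J(Y)=(Y\otimes\overline{\omega_0})_U,$$

with H acting through $j\otimes\overline{\omega_0}$.

The fibre of b through $y_0$ is the closed algebraic submanifold $Sp(W)y_0$, and b is a submersion along it. By cutoffs and Hadamard's lemma, the Schwartz functions vanishing on this fibre form the closure of the ideal generated by the components of $b-b(y_0)$. Restriction of Schwartz functions to the fibre is surjective [AG]. So the twisted coinvariants of ω under $\wedge^2L$ are given by

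$$\phi\mapsto F_\phi,\qquad F_\phi(h)=(h\phi)(y_0).$$

The image is $\mathcal S_m(H)\otimes\omega_0$. Here $\mathcal S_m(H)$ is the space of rapidly decreasing smooth functions on H of parity $(-1)^m$ under the kernel of H → Sp(W).

The formulas above give

$$F_{u\phi}(h)=\varrho_{y_0}(u)F_\phi(h),\qquad F_{j(h_1)\phi}(h)=\omega_0(h_1)F_\phi(h_1^{-1}h),\qquad F_{h_2\phi}(h)=F_\phi(hh_2).$$

Since $(\omega_0\otimes\overline{\omega_0})_U=\mathbb C$, we conclude that $\mathcal J(\omega)=\mathcal S_m(H)$. The two actions of H become left and right translation.

Put $D=D_\lambda$ and $\Pi=\Theta_V(D)$. Coinvariants for commuting actions commute, so

$$\mathcal J(\Pi)=(\mathcal S_m(H)\otimes D^\vee)_H=D^\vee .$$

Thus Π ≠ 0, and Π is irreducible by (a).

Put $\Lambda=\Theta_W(\Pi)$; it has D as a quotient. Apply $\mathcal J$ to the quotient map ω → Π⊗Λ of (F1). This gives an H×H-map with dense image

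$$\mathcal S_m(H)\to D^\vee\otimes\Lambda .$$

Now tensor with D and take coinvariants for the first copy of H. We obtain an H-map D → Λ with dense image. Hence Λ ≅ D. ∎

## 5. Proof of Theorem 2(b) under (R)

We first treat parameters far from the walls, and then descend by translation.

### 5.1 Parameters far from the walls

Assume that $|\lambda_n|$ and all the gaps $|\lambda_i|-|\lambda_{i+1}|$ are sufficiently large in terms of p, q and n. Use the notation of (F3).

By (a), $\Pi^V_\lambda$ is irreducible. So $\Lambda=\Theta_W(\Pi^V_\lambda)_K$ has a unique maximal proper submodule, with quotient $(D_\lambda)_K$.

*Step 1. For a positive noncompact root β, the type μ−β does not occur in Λ.*

Put $\zeta=\frac{p-q}2(1,\dots,1)$ and $l(x)=\sum_i\operatorname{sgn}(\lambda_i)x_i$. The positive noncompact roots are $\operatorname{sgn}(\lambda_i)(e_i+e_j)$ with i ≤ j. Thus l(β) is 0 or 2.

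We always have $d(\mu')\ge l(\mu'-\zeta)$. Equality holds for μ′ = μ and μ′ = μ−β, because λ is large. Hence d(μ−β) ≤ d(μ). By (F3), every type of $D_\lambda$ has degree at least d(μ). By (F2), the same is true of Λ.

If μ−β occurred in Λ, it would therefore have minimal degree. By (F2) it would occur in $D_\lambda$, contradicting (F3).

*Step 2. The $K_H$-multiplicities of Λ are at most those of $D_\lambda$.*

This is the argument of Hotta and Parthasarathy [HP]. Choose a copy F ⊂ Λ of the type μ with nonzero image in $D_\lambda$. It is not contained in the maximal submodule, so it generates Λ. For the resulting filtration, gr Λ is a quotient of $S(\mathfrak p)\otimes F$.

All weights of $\wedge^\bullet\mathfrak p_-\otimes\mathbb C_\mu$ are $K_H$-dominant, because λ is far from the walls. In particular,

$$F^-=\operatorname{Ind}(\mathfrak p_-\otimes\mathbb C_\mu)\subset\mathfrak p\otimes F$$

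is the sum of the types μ−β. By Step 1, gr Λ is a quotient of

$$\mathcal C=\operatorname{coker}\big(S(\mathfrak p)\otimes F^-\to S(\mathfrak p)\otimes F\big).$$

The Koszul complex $S(\mathfrak p)\otimes\wedge^\bullet\mathfrak p_-\otimes\mathbb C_\mu$ is a finite resolution of $S(\mathfrak p/\mathfrak p_-)\otimes\mathbb C_\mu$. Its terms are acyclic for Ind, by the tensor identity and the Borel–Weil–Bott theorem. So the resolved module is also acyclic, and applying Ind to it gives $\mathcal C$. By Blattner's formula, $\mathcal C$ has the same $K_H$-multiplicities as $D_\lambda$.

This proves Step 2. Since $(D_\lambda)_K$ is a quotient of Λ, the two are isomorphic.

### 5.2 Theta lifts commute with translation

For either G or H, let E be the standard complex representation, $V_{\mathbb C}$ or $W_{\mathbb C}$. Let C be the Casimir element, normalized to act by $|\gamma|^2-|\rho|^2$ at infinitesimal character γ. For a representation X, put

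$$\Gamma_X=\tfrac12\,(C_{X\otimes E}-C_X\otimes1)\in\operatorname{End}(X\otimes E).$$

If X is CW, let $T_cX$ be the generalized c-eigenspace of $\Gamma_X$. Put κ = (m−1)/2 − n.

**Lemma 6.** Let X and Y be CW representations of H and G. Then

$$\Theta_V(T_cX)\cong T_c\Theta_V(X)\quad(c\ne\kappa),\qquad\Theta_W(T_cY)\cong T_c\Theta_W(Y)\quad(c\ne-\kappa).$$

*Proof.* An orthonormal basis of $V_{\mathbb C}$ gives complex-valued linear coordinates $x_{ai}$ on $V^n$. Form the m×n matrices $x=(x_{ai})$ and $\partial=(\partial/\partial x_{ai})$. Their entries are the operators by which $V_{\mathbb C}\otimes W_{\mathbb C}$ acts in the Schrödinger model. Therefore

$$A=(x\ \ \partial):\omega\otimes W_{\mathbb C}\to\omega\otimes V_{\mathbb C},\qquad B=\begin{pmatrix}\partial^t\\-x^t\end{pmatrix}:\omega\otimes V_{\mathbb C}\to\omega\otimes W_{\mathbb C}$$

are G×H-maps. With $\mathcal E=x^t\partial+m/2$, direct multiplication gives

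$$(AB)_{ab}=\sum_i(x_{ai}\partial_{bi}-x_{bi}\partial_{ai})-n\delta_{ab},\qquad BA=\begin{pmatrix}\mathcal E^t&\partial^t\partial\\-x^tx&-\mathcal E\end{pmatrix}+\frac m2 .$$

Write $C=\sum Z_kZ^k$ with dual bases, and let $\Omega=\sum\omega(Z_k)\otimes Z^k$ on ω⊗E. The matrices above are the standard matrices of generators of the two Lie algebras, and the identities read

$$AB=-\Omega_G-n,\qquad BA=\Omega_H+m/2.$$

We have $\Gamma_\omega=\Omega+C_E/2$, where $C_E=m-1$ for G and $C_E=2n+1$ for H. Hence

$$AB=\kappa-\Gamma^G_\omega,\qquad BA=\kappa+\Gamma^H_\omega.\tag{3}$$

Tensor with $X^\vee$ and take H-coinvariants. Since $W_{\mathbb C}$ is self-dual, A and B become G-maps between $\Theta_V(X\otimes W_{\mathbb C})$ and $\Theta_V(X)\otimes V_{\mathbb C}$.

On $(\omega\otimes W_{\mathbb C}\otimes X^\vee)_H$, the Casimir of $\omega\otimes W_{\mathbb C}$ acts as that of $X^\vee$. Likewise, the Casimir of ω acts as that of $W_{\mathbb C}\otimes X^\vee$. So $\Gamma^H_\omega$ induces $-\Theta_V(\Gamma_X)$, and (3) becomes

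$$AB=\kappa-\Gamma_{\Theta_V(X)},\qquad BA=\kappa-\Theta_V(\Gamma_X).$$

The map A identifies the generalized eigenspaces of BA and AB for every nonzero eigenvalue. This proves the first assertion.

Tensoring instead with $Y^\vee$ and taking G-coinvariants gives

$$AB=\kappa+\Theta_W(\Gamma_Y),\qquad BA=\kappa+\Gamma_{\Theta_W(Y)}.$$

This proves the second. ∎

### 5.3 Descent

Let (V,λ) satisfy (R), so that $|\lambda_n|>\kappa>0$. Let λ′ be a parameter obtained by increasing one $|\lambda_j|$ by 1 and keeping its sign.

The generalized infinitesimal characters of $D_{\lambda'}\otimes W_{\mathbb C}$ are among the $\lambda'\pm e_i$. The corresponding eigenvalues of Γ are $\pm\lambda'_i+\frac12$, and these are distinct. So (F3) gives

$$T_cD_{\lambda'}=D_\lambda,\qquad c=-|\lambda_j|-\tfrac12<-\kappa .$$

Both parts of Lemma 6 apply, and yield

$$\Pi^V_\lambda\cong T_c\Pi^V_{\lambda'},\qquad \Theta_W(\Pi^V_\lambda)\cong T_c\Theta_W(\Pi^V_{\lambda'}).$$

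The first isomorphism shows that (V,λ′) satisfies (R). The second shows that Theorem 2(b) for λ′ implies it for λ.

Increase $|\lambda_1|$ repeatedly, then $|\lambda_2|$, and so on. After finitely many steps we reach a parameter covered by §5.1. This completes the proof of Theorem 2. ∎

## 6. The branching laws

### Proof of Theorem 3

We use Kudla's see-saw principle, which was applied to related branching problems in [He, CCZ]. Put $\pi=\Pi^{V'}_\nu$. Consider the O(V′)×H-invariant continuous functionals on

$$\omega_{V'}\otimes\omega_{V''}\otimes D_\lambda^\vee\otimes\pi^\vee .$$

We have $\omega_V=\omega_{V'}\otimes\omega_{V''}$. Taking H-coinvariants first therefore identifies this space with $\operatorname{Hom}_{O(V')}(\Pi^V_\lambda,\pi)$. Taking O(V′)-coinvariants first identifies it with

$$\operatorname{Hom}_H(\Theta_W(\pi)\otimes\omega_{V''},D_\lambda).$$

Both identifications are O(V″)-equivariant, and $\Theta_W(\pi)=D_\nu$ by Theorem 2(b).

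For the second assertion, add the factor $(\Pi^{V''}_\xi)^\vee$, impose O(V″)-invariance, and apply Theorem 2(b) to V″ as well. ∎

### Proof of Theorem 1

Let $\omega_1=\omega_{\mathbb R^{1,0}}$. By Theorem 3, it remains to prove the following.

**Lemma 7.** The space $\operatorname{Hom}_H(D_\nu\otimes\omega_1,D_\lambda)$ has dimension one if (λ,ν) alternates, and is zero otherwise.

*Proof for n = 1.* For k > 0, let M(k) be the unitary module of lowest weight k. Then $D_\lambda=M(\lambda+1)$ for λ > 0, and $D_{-\lambda}=D_\lambda^\vee$. Also $\omega_1=M(\frac12)\oplus M(\frac32)$. The decomposition

$$M(k)\otimes M(k')=\bigoplus_{j\in\mathbb N}M(k+k'+2j)\tag{4}$$

holds both on $K_H$-finite vectors and for the Hilbert completions.

Among three unitary lowest or highest weight modules, two are of the same kind. By (4), a nonzero invariant continuous trilinear form exists exactly when the third is dual to a summand of the product of those two. It is then unique up to a scalar.

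Apply this to $D_\nu$, $D_{-\lambda}$ and a summand of $\omega_1$. That summand cannot be the third module, since $|\nu|+|\lambda|+2>\frac32$. The two remaining possibilities are

$$\nu>0,\ \ \lambda-\nu\in\tfrac12+\mathbb N,\qquad\text{or}\qquad\lambda<0,\ \ \lambda-\nu\in\tfrac12+\mathbb N .$$

In each case exactly one summand of $\omega_1$ contributes. These are the alternating pairs.

*Proof for general n.* The space in question is $\operatorname{Hom}_H(D_{-\lambda}\otimes D_\nu,\omega_1^\vee)$. One of the two discrete series is genuine, and the other factors through Sp(W).

Fixing the absolute values $|\lambda_i|$ fixes an L-packet. Its $2^n$ members are labelled by characters of $(\mathbb Z/2)^n$, that is, by sign vectors. In the standard labelling, $D_\lambda$ has label $(c_i\operatorname{sgn}\lambda_i)_i$, where the signs $c_i$ depend on normalizations but not on λ. For Sp(W), this is the parametrization by $H^1(\mathbb R,U(1)^n)$ [Sh]. For Mp(W), it is transported from odd orthogonal groups by [AB]; the sign of $\lambda_i$ then records the sign of the corresponding definite plane.

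We use [CCZ, Theorem in §1]:

> For tempered L-parameters $\varphi$ of Mp(W) and $\varphi'$ of Sp(W), exactly one pair in the product of the packets has a nonzero Hom to a given Weil representation, and that Hom has dimension one. Put $\varphi_1=\varphi'\oplus\mathbf 1$. The label of this pair takes on a two-dimensional summand σ of $\varphi$ the value
> $$\epsilon(\sigma\otimes\varphi_1)\,\det\sigma(-1)^{\dim\varphi_1/2}\,\det\varphi_1(-1).$$
> On such a summand of $\varphi'$, the same formula holds with $\varphi$ in place of $\varphi_1$.

In our case $\varphi=\bigoplus\sigma_{x_i}$ and $\varphi'=\bigoplus\sigma_{y_j}\oplus\operatorname{sgn}^n$. Here $x_i\in\frac12+\mathbb N$ and $y_j\in1+\mathbb N$ are the absolute values of the entries of the two parameters. The representation $\sigma_x$ of the real Weil group is induced from $(z/\bar z)^x$.

We have $\sigma_x\otimes\sigma_y=\sigma_{x+y}\oplus\sigma_{|x-y|}$ and $\epsilon(\sigma_x)=(\pm i)^{2x+1}$, with the sign fixed by the additive character. Hence

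$$\epsilon(\sigma_x\otimes\sigma_y)=(-1)^{2\max(x,y)+1}.$$

Also $\epsilon(\sigma_{x_i}\otimes(\operatorname{sgn}^n\oplus\mathbf 1))=1$, $\det\sigma_{x_i}=1$ and $\det\sigma_{y_j}=\operatorname{sgn}$. The distinguished labels are therefore $(-1)^{\#\{j:y_j>x_i\}}$ and $(-1)^{\#\{i:x_i>y_j\}}$.

It follows that the unique choice of signs with nonzero Hom is

$$\operatorname{sgn}\lambda_i=a_i(-1)^{\#\{j:|\nu_j|>|\lambda_i|\}},\qquad\operatorname{sgn}\nu_j=b_j(-1)^{\#\{i:|\lambda_i|>|\nu_j|\}}.\tag{5}$$

The signs $a_i,b_j$ are independent of the parameters, once we fix which of the two is integral.

One example determines them. Take all $\nu_j>0$ and $\lambda=\nu+(\frac12,\dots,\frac12)$. The lowest $K_H$-type of the holomorphic discrete series $D_\nu$, tensored with the vacuum of $\omega_1$, generates a copy of $D_\lambda$ in the Hilbert tensor product. Orthogonal projection onto it is a nonzero homomorphism. Substituting in (5) gives

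$$a_i=(-1)^{i-1},\qquad b_j=(-1)^j.$$

So (5) says that each $\lambda_i$ and each $-\nu_j$ has sign $(-1)^k$, where k counts the entries of λ and ν of larger absolute value. This is the alternating condition. ∎

### Proof of Corollary 4

Part (b) follows from Theorem 3 and the description of trilinear forms after (4).

For (a), condition (S) holds, so Theorem 1 gives the answer for G′ = O(p−1,q). Write Π and π for the two representations. For the identity component,

$$\operatorname{Hom}_{G'_0}(\Pi,\pi)=\bigoplus_\chi\operatorname{Hom}_{G'}(\Pi,\pi\otimes\chi),$$

where χ runs over the four characters of $G'/G'_0$.

Every type of O(p−1)×O(q) in Π or π occurs in the functions on V or V′. It is therefore a product $\mathcal H^k(\mathbb R^{p-1})\boxtimes\mathcal H^l(\mathbb R^q)$ of spaces of spherical harmonics. Since p−1 and q are at least 3, the twist of such a type by χ ≠ 1 is never of this form. So only χ = 1 contributes. ∎

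## 7. The hypothesis cannot be dropped

Take n = 1, $\Pi=\Pi^{8,1}_{1/2}$ and $\pi=\Pi^{7,1}_2$. The target misses each condition by one step: (R) requires ν ≥ 3, and (S) requires q ≥ 2.

By the K-type formula of [K21, §2], Π and π are entire spherical principal series of O(8,1) and O(7,1). By [KS15, Theorem 1.1], there is a nonzero symmetry breaking operator between any two such principal series. But the pair (½, 2) does not alternate.

Thus Theorem 1 fails if one assumes only that the target is nonzero. By the proof of Theorem 3, so does Theorem 2(b). Moreover, π is not in the discrete spectrum of the unitary restriction of Π [K21, Example 1.2]. The vanishing statements above therefore do not follow formally from the unitary branching laws.
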